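\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[3D cubic NLS with a trap of arbitrary growth]{Derivation of the 3D Cubic Nonlinear Schr\"odinger Equation with a Trap of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons in $\R^3$ with a trap $W\ge0$ and pair interaction $N^{3\beta-1}V(N^\beta x)$, where $0\le V\in L^1$. For condensed data with bounded energy per particle we derive the cubic NLS, for all times and all $\beta>0$, including the Gross--Pitaevskii case $\beta=1$. The trap may grow at any rate, jump, or have hard walls, provided that it satisfies a uniform cone condition. Some condition on its shape is necessary: we construct a smooth confining trap of polynomial growth in which complete condensation can be lost in arbitrarily short time.
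\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Bose--Einstein condensate in an external potential $W$ is usually described by the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\partial_t\phi=h\phi+b_0|\phi|^2\phi,\qquad h=-\Delta+W\quad\text{on }\R^3 .
\end{equation}
The microscopic law, however, is linear. The symmetric wave function of the $N$ particles solves
\begin{equation}\label{nbody}
i\partial_t\psi_N=H_N\psi_N,\qquad H_N=\sum_{j=1}^Nh_{x_j}+\sum_{i<j}v_N(x_i-x_j),\qquad v_N(x)=N^{3\beta-1}V(N^\beta x).
\end{equation}
The two descriptions are compared through the marginal densities $\gamma_N^{(k)}=\Tr_{k+1,\dots,N}|\psi_N\ra\la\psi_N|$. Complete condensation means that $\gamma_N^{(1)}$ tends to a rank one projection. An experiment has two stages.

\begin{itemize}
\item[Step A.] The gas is cooled to the ground state of a trap. Here the shape of the trap is irrelevant: Lieb and Seiringer \cite{LS} proved complete condensation for $\beta=1$ and general traps tending to infinity.
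\item[Step B.] The trap is replaced by a new one, $W$, and the gas evolves.
\end{itemize}

\begin{problem}\label{prob}
For which $W$ does every condensed datum with bounded energy per particle remain condensed and follow \eqref{nls}? Is this true for every smooth $W$ tending to infinity?
\end{problem}

X. Chen \cite{C} settled the case of quadratic $W$, for $\beta\in(0,2/7]$ and radial $0\le V\in L^1\cap H^2\cap W^{2,\infty}$. His proof uses the lens transform, which is specific to quadratic traps. He also pointed out an obstacle to going further: for faster growth the Strichartz estimates lose derivatives \cite{YZ}. We show that the growth of the trap is no obstruction, and that the second question in Problem \ref{prob} nevertheless has a negative answer.

A \emph{trap} is a Borel function $W:\R^3\to[0,\infty]$ which is locally integrable on a nonempty open set $\Omega$ and infinite almost everywhere outside $\Omega$. We set
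\[
q(f)=\int|\nabla f|^2+W|f|^2,\qquad \Sigma=\{f\in H^1(\R^3):q(f)<\infty\},\qquad\|f\|_\Sigma^2=\|f\|_2^2+q(f).
\]
The operator $h$ on $L^2(\Omega)$ is defined by the form $q$, and $H_N$ is defined by its form in the same way. A \emph{finite energy solution} on $[0,T]$ is a bounded weakly continuous map $[0,T]\to\Sigma$ which solves \eqref{nls} in $\Sigma^*$. Its nonlinearity lies in $L^\infty_tL^2_x$, so it satisfies Duhamel's formula and conserves the $L^2$ norm.

\begin{definition}
A trap is \emph{admissible} if $W=W_0+W_1$, where $0\le W_1\le C(1+W_0)^{1/2}+W_2$ for some $W_2\in L^3$, and $W_0$ is a trap with the following property. There are $r\in(0,1)$, $K\ge0$ and unit vectors $e_z$, $z\in\R^3$, such that
\begin{equation}\label{cone}
1+W_0(x+s\xi)\le e^{Ks}\bigl(1+W_0(x)\bigr)\quad\text{if }|x-z|\le r,\ |\xi-e_z|\le r,\ 0\le s\le r .
\end{equation}
\end{definition}

Condition \eqref{cone} asks only for a cone of directions in which the trap does not climb steeply. The following traps are admissible.
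\begin{itemize}
\item Every $W\ge0$ with $|\nabla W|\le K(1+W)$, in particular the traps of \cite{C}.
\item $W(x)=F(\|x\|)$, where $\|\cdot\|$ is any norm and $F:[0,\infty)\to[0,\infty]$ is any nondecreasing function that is finite near $0$. One takes $e_z=-z/|z|$ and puts the part of $W$ near the origin into $W_1$.
\item $W=0$ in a bounded Lipschitz domain and $W=\infty$ outside it.
\end{itemize}
A nonnegative bounded measurable function, such as an optical lattice, may be added to each of them.

The coupling constant is $b_0=\int V$ if $\beta<1$ and $b_0=0$ if $\beta>1$. If $\beta=1$ it is $8\pi$ times the scattering length, that is,
\[
b_0=\inf_{\omega\in\dot H^1(\R^3)}\int2|\nabla\omega|^2+V|1-\omega|^2 .
\]

\begin{theorem}[Main Theorem]\label{main}
Let $W$ be admissible, let $V\in L^1(\R^3)$ be nonnegative and even, and let $\beta>0$. Assume that the data for \eqref{nbody} satisfy

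(a) $\|\psi_N(0)\|_2=1$;

(b) $\Tr\bigl|\gamma_N^{(1)}(0)-|\phi_0\ra\la\phi_0|\bigr|\to0$ for some $\phi_0\in L^2$;

(c) $\sup_NN^{-1}\la\psi_N(0),H_N\psi_N(0)\ra<\infty$.

\noindent Then \eqref{nls} has exactly one global finite energy solution with $\phi(0)=\phi_0$, and for all $t\ge0$ and $k\ge1$,
\[
\lim_{N\to\infty}\Tr\Bigl|\gamma_N^{(k)}(t)-|\phi(t)\ra\la\phi(t)|^{\otimes k}\Bigr|=0 .
\]
\end{theorem}

Up to the unit of time, this contains the main theorem of \cite{C} and its anisotropic version. Admissibility cannot be replaced by smoothness, confinement and polynomial growth, even for the values of $\beta$ treated there.

\begin{theorem}\label{counter}
There is $W\in C^\infty(\R^3)$ with $|x|^2\le W(x)\le C\la x\ra^C$ which has the following property. Let $0<\beta<1/3$, and let $V\not\equiv0$ be nonnegative, even, bounded, continuous and integrable, with $\widehat V\ge0$. For every $T>0$ there are data satisfying (a), (b), (c) and a time $t\in(0,T]$ such that
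\[
\liminf_{N\to\infty}\|\gamma_N^{(1)}(t)\|_{\rm op}<1 .
\]
\end{theorem}

For $W=0$, the derivation of \eqref{nls} under (a), (b), (c) is due to Erd\H os, Schlein and Yau \cite{ESY1,ESY2}, who reached $\beta=1$ for bounded $V$ with sufficient decay. The approach through the space-time bound of Klainerman and Machedon \cite{KM} was developed in \cite{CP,C} and extended to $\beta<1$ by X. Chen and Holmer \cite{CH}. Rates of convergence after the release of the trap are proved in \cite{BOS,BS,BK}. T. Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} brought the quantum de Finetti theorem into the uniqueness problem for the limiting hierarchy. Ammari, Liard and Rouffort \cite{ALR} reduced that problem to uniqueness for the NLS by way of a Liouville equation. We use their idea in Section \ref{sec:limit}.

\subsection{Comparison with Pickl \cite{Pi} and Planchon \cite{Pl}}

The closest many-body result with general external fields is Pickl's; see also \cite{O} for magnetic fields. It covers $0<\beta\le1$ with radial, compactly supported interactions. It allows time-dependent fields and gives a rate, which Theorem \ref{main} does not. On the other hand, it requires the energy per particle to converge to the NLS energy, and it \emph{assumes} a solution with $\|\phi(t)\|_\infty+\|\Delta\phi(t)\|_2<\infty$. Theorem \ref{main} needs neither assumption. For instance, it applies at $\beta=1$ to $\phi_0^{\otimes N}$ for every normalized $\phi_0\in\Sigma$.

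For the NLS itself, the estimates of Yajima and Zhang \cite{YZ} concern smooth potentials that behave like a power of $|x|$. Planchon \cite{Pl}, building on \cite{PV}, proved bilinear virial estimates on smooth bounded domains and deduced global well-posedness above the energy space. For energy solutions in a strictly convex domain, see \cite{I}. Our Lemma \ref{free} follows Planchon's strategy, with the force exerted by the trap in place of his boundary terms. Short time intervals and a Yudovich-type argument were used for uniqueness on compact manifolds in \cite{BGT}.

\subsection{The Rotating Version of the Main Theorem}

A rapidly rotating gas can only be held by a trap that beats the centrifugal potential. The next statement includes, for example, a quartic trap at every angular velocity.

\begin{theorem}\label{rot}
Let $\mathbf A(x)=\varpi\times x$ with $\varpi\in\R^3$. Theorem \ref{main} remains true if $\nabla$ is replaced by $\nabla-i\mathbf A$ in the definitions of $h$, $q$ and $\Sigma$.
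\end{theorem}

The changes needed in the proof are given in Section \ref{sec:rot}.

\section{Proof of the Main Theorem (Theorem \ref{main})}

\noindent\textbf{Step I.} We identify the limit points. This step needs neither admissibility nor condensation.

\begin{theorem}\label{limit}
Let $W$ be any trap, let $V$ and $\beta$ be as in Theorem \ref{main}, assume (a) and (c), and let $T>0$. Every subsequence has a further subsequence along which
\[
\gamma_N^{(k)}(t)\overset{*}{\rightharpoonup}\int|u(t)\ra\la u(t)|^{\otimes k}\,d\mathbb P(u)\qquad\text{for all }k\ge1,\ t\in[0,T].
\]
Here $\mathbb P$ is a probability measure on the finite energy solutions on $[0,T]$ with $\|u(0)\|_2\le1$.
\end{theorem}

\begin{proof}See Section \ref{sec:limit}.\end{proof}

\noindent\textbf{Step II.} Admissibility enters only through uniqueness.

\begin{theorem}\label{unique}
If $W$ is admissible, two finite energy solutions on $[0,T]$ with the same initial datum coincide.
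\end{theorem}

\begin{proof}See Section \ref{sec:unique}.\end{proof}

\noindent\textbf{Step III.} By (b), $\|\phi_0\|_2=1$ and $\int|\la\phi_0,u(0)\ra|^2d\mathbb P=1$. So almost surely $u(0)$ equals $\phi_0$ up to a constant phase. In particular a solution $\phi$ with datum $\phi_0$ exists on $[0,T]$. By Theorem \ref{unique} it is unique, it extends to all times, and almost every $u$ equals $\phi$ up to a constant phase. The limit in Theorem \ref{limit} is therefore $|\phi(t)\ra\la\phi(t)|^{\otimes k}$ for every subsequence. Density matrices that converge weak* to a rank one projection converge in trace norm. This proves Theorem \ref{main}.

\section{Uniqueness in the Energy Space (Proof of Theorem \ref{unique})}\label{sec:unique}

In this section $H=1-\Delta+W_0$, whose form domain is $\Sigma$. The numbers $\lambda,\mu\ge1$ are dyadic, $P_{\le\lambda}=1(H\le\lambda^2)$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$.

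Since $W_0\ge0$, the kernel of $(H+\lambda^2)^{-1}$ is dominated by $e^{-\lambda|x-y|}/(4\pi|x-y|)$. By Cauchy--Schwarz,
\begin{equation}\label{point}
|f(x)|^2\lesssim\lambda^3\int e^{-\lambda|x-y|}\,|(1+\lambda^{-2}H)f(y)|^2dy .
\end{equation}
Hence $D(H)\subset L^\infty$ and, after a dyadic summation, $\|P_{\le\lambda}f\|_\infty\lesssim\lambda^{1/2}\|f\|_\Sigma$. These facts hold for every trap. We write
\[
\Gamma(u,w)^2=\int|u|^2|\nabla w|^2+|w|^2|\nabla u|^2+(1+W_0)|uw|^2\,dx .
\]

\begin{lemma}\label{free}
Let $\lambda\le\mu$, $u=e^{-itH}P_{\le\lambda}f$ and $w=e^{-itH}P_{\le\mu}g$, where $\|f\|_2,\|g\|_2\le1$. If $|I|\le1/\mu$, then
\[
\|uw\|^2_{L^2(I\times\R^3)}\lesssim\mu,\qquad\int_I\Gamma(u,w)^2dt\lesssim\lambda^2\mu .
\]
\end{lemma}

\begin{proof}
Testing $Hu$ against $u|w|^2$ gives
\[
\int\bigl(|\nabla u|^2+(1+W_0)|u|^2\bigr)|w|^2\le\|uw\|_2\|wHu\|_2+2\|w\nabla u\|_2\|u\nabla w\|_2 .
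\]
The function $\lambda^{-2}Hu$ satisfies the same assumptions as $u$. So it suffices to prove
\begin{equation}\label{two}
\|uw\|^2_{L^2(I\times\R^3)}+\lambda^{-2}\|u\nabla w\|^2_{L^2(I\times\R^3)}\lesssim\mu .
\end{equation}

Suppose first that $W_0$ is smooth and bounded with all its derivatives. The constants below depend only on $r$ and $K$. For a solution of $i\partial_t\Psi=(-\Delta+U)\Psi$ and a vector field $X$, in any dimension,
\begin{equation}\label{virial}
\frac d{dt}\int X\cdot\im(\bar\Psi\nabla\Psi)=\int2\partial_jX_k\re(\partial_j\bar\Psi\partial_k\Psi)-\tfrac12(\Delta\operatorname{div}X)|\Psi|^2-(X\cdot\nabla U)|\Psi|^2 .
\end{equation}
Differentiating \eqref{cone} gives $e_z\cdot\nabla W_0+r|\nabla W_0|\le K(1+W_0)$ on $B(z,r)$. Let $X=-\sum\chi_ze_z$, where $(\chi_z)$ is a periodic partition of unity subordinate to such balls. Then $r|\nabla W_0|\le X\cdot\nabla W_0+K(1+W_0)$. Applying \eqref{virial} to $u$ and to $w$, we get
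\begin{equation}\label{force}
\int_I\int|\nabla W_0|\,(|u|^2+|w|^2)\lesssim\mu+|I|\mu^2\lesssim\mu .
\end{equation}

Next we use the interaction Morawetz argument of \cite{CK1}. Apply \eqref{virial} on $\R^6$ to $\Psi=w(x)u(y)$ and $X=\nabla_{x,y}\rho(x-y)$, where $\rho(z)=\lambda^{-1}\la\lambda z\ra$. With $k(z)=\lambda^3\la\lambda z\ra^{-7}$ we have $|\nabla\rho|\le1$, $\nabla^2\rho\ge\lambda^{-2}k$ and $-\Delta^2\rho=15k$. The potential term is controlled by \eqref{force}. Therefore
\begin{equation}\label{mor}
\int_I\iint k(x-y)\Bigl(|\Psi|^2+\lambda^{-2}|(\nabla_x-\nabla_y)\Psi|^2\Bigr)\lesssim\mu .
\end{equation}
Since $|\Delta k|\lesssim\lambda^2k$, testing $Hu$ against $k(x-\cdot)u$ gives
\[
\int k(x-y)|\nabla u(y)|^2dy\lesssim\lambda^2\int k(x-y)\bigl(|u|^2+|\lambda^{-2}Hu|^2\bigr)dy .
\]
Using \eqref{mor} for both $u$ and $\lambda^{-2}Hu$, we may thus replace $\nabla_x-\nabla_y$ by $\nabla_x$ in \eqref{mor}. We apply the resulting bound with $(1+\lambda^{-2}H)u$ in place of $u$. Then \eqref{point} yields \eqref{two}.

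For general $W_0$, replace it by $\min(W_0,j)$ and then mollify. Both operations preserve \eqref{cone}, with $r/2$ in place of $r$. By monotone convergence of forms \cite{Si} and a diagonal choice, we obtain operators $H_j$ of the kind just treated with $F(H_j)f\to F(H)f$ for all $F\in C_0([0,\infty))$ and $f\in L^2(\Omega)$. Take $\vartheta\in C_c([0,4))$ equal to $1$ on $[0,1]$. Put $u_j=e^{-itH_j}\vartheta(H_j/\lambda^2)u(0)$, and define $w_j$ likewise. At each time $u_j\to u$ and $w_j\to w$ in $L^2$, with $u_j$ bounded in $L^\infty$ and $w_j$ bounded in $H^1$. Weak lower semicontinuity and Fatou's lemma give \eqref{two}.
\end{proof}

\begin{lemma}\label{forced}
Let $u,w\in L^\infty(J;\Sigma)$ solve $(i\partial_t-H)u=F$ and $(i\partial_t-H)w=G$, with $F,G\in L^\infty(J;L^2)$. Put
\[
c_\lambda(t)=\lambda\|P_\lambda u\|_2+\|P_\lambda F\|_2,\qquad d=\operatorname*{ess\,sup}_J\bigl(\|w\|_2+\|H^{-1/2}G\|_2\bigr).
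\]
If $\lambda|J|$ is an integer, then $\|(P_\lambda u)w\|_{L^2(J\times\R^3)}\lesssim d\,\|c_\lambda\|_{L^2(J)}$.
\end{lemma}

\begin{proof}
By summing squares we may assume $|J|=1/\lambda$. Duhamel's formula, averaged over the starting time, writes $P_\lambda u$ on $J$ as a superposition of free solutions restricted to subintervals. The norms of their data have total mass at most $\int_Jc_\lambda\le\lambda^{-1/2}\|c_\lambda\|_{L^2(J)}$. So it suffices to show
\begin{equation}\label{goal}
\|Uw\|^2_{L^2(J\times\R^3)}\lesssim\lambda d^2\qquad\text{for }U=e^{-itH}P_{\le\lambda}f,\ \|f\|_2=1 .
\end{equation}
The same representation of $P_{\le\lambda}w$ has mass $O(d)$. Hence Lemma \ref{free} gives \eqref{goal} for this part of $w$.

For $\mu>\lambda$ let $w_\mu=P_\mu w$ and $d_\mu(t)=\|w_\mu\|_2+\mu^{-1}\|P_\mu G\|_2$, so that $\sum d_\mu^2\lesssim d^2$. We cut $J$ into intervals of length $1/\mu$ and use the representation and Lemma \ref{free} on each. This gives
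\[
\|\Gamma(U,w_\mu)\|_{L^2(J)}+\mu^2\|\Gamma(U,H^{-1}w_\mu)\|_{L^2(J)}\lesssim\lambda\mu\|d_\mu\|_{L^2(J)} .
\]
The integral $\int|U|^2\bar w_{\mu'}w_\mu$ is the form of $H$ evaluated at $|U|^2w_{\mu'}$ and $H^{-1}w_\mu$. By Leibniz's rule its modulus is at most $4\Gamma(U,w_{\mu'})\Gamma(U,H^{-1}w_\mu)$. Schur's test now gives
\[
\|UP_{>\lambda}w\|^2_{L^2(J\times\R^3)}\lesssim\lambda^2\sum_{\lambda<\mu'\le\mu}\frac{\mu'}\mu\|d_{\mu'}\|_{L^2(J)}\|d_\mu\|_{L^2(J)}\lesssim\lambda d^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $u,v$ be two solutions and $w=u-v$. Constants may depend on their $L^\infty\Sigma$ norms. The forcing term $\mathcal N(u)=(W_1-1)u+b_0|u|^2u$ is bounded in $L^2$, so $\sum_\lambda c_\lambda(t)^2\lesssim1$. By duality and Sobolev's inequality, $\|H^{-1/2}(\mathcal N(u)-\mathcal N(v))\|_2\lesssim\|w\|_2$. Since $W_1$ is real,
\[
\frac d{dt}\|w\|_2^2\lesssim\|uw\|_2^2+\|vw\|_2^2 .
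\]

Let $\lambda_0$ be large and dyadic, $J=[t_J,t_J+1/\lambda_0]$, and $d_J=\sup_J\|w\|_2$. Put $\lambda_1=2^{\lfloor\kappa\lambda_0\rfloor}\lambda_0$, where $\kappa>0$ is small. We split $u$, and likewise $v$, into three parts. The outer parts satisfy
\[
\|(P_{\le\lambda_0}u)w\|_2^2\lesssim\lambda_0\|w\|_2^2,\qquad\|(P_{>\lambda_1}u)w\|_2^2\le\|P_{>\lambda_1}u\|_3^2\|w\|_6^2\lesssim\lambda_1^{-1}.
\]
The middle part has at most $\kappa\lambda_0$ dyadic pieces. By Lemma \ref{forced} and Cauchy--Schwarz, its contribution over $J$ is at most $C\kappa\lambda_0|J|d_J^2=C\kappa d_J^2$. Gronwall's inequality gives
\[
d_J^2\le C\bigl(\|w(t_J)\|_2^2+\kappa d_J^2+2^{-\kappa\lambda_0}\bigr),
\]
with $C$ independent of $\kappa$ and $\lambda_0$. Fix $\kappa$ so that the middle term can be absorbed. Iteration from $w(0)=0$ yields $\|w(t)\|_2^2\le C_1^{t\lambda_0+2}2^{-\kappa\lambda_0}$. This tends to zero as $\lambda_0\to\infty$ if $t\log C_1<\kappa\log2$. Finitely many repetitions cover $[0,T]$.
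\end{proof}

\section{Limit Points in an Arbitrary Trap (Proof of Theorem \ref{limit})}\label{sec:limit}

We do not estimate powers of $H_N$, since that would require regularity of $W$ and $V$. Instead we put the pair correlations into the test function, as in the homogenization method of Cioranescu and Murat \cite{CM}. Observables corrected by the scattering solution also appear in \cite{Pi,BK}.

\subsection{A Commutator Estimate}

On $\bigoplus_{N/2\le n\le N}L^2_s(\Omega^n)$, let $\sH$ act on the $n$-th summand as $\sum_{j\le n}h_{x_j}+\sum_{i<j\le n}v_N(x_i-x_j)$. Put $\|\psi\|_+=\|(1+\sH/N)\psi\|$. By symmetry,
\begin{equation}\label{en}
\|\nabla_1\psi\|^2+N\int v_N(x_1-x_2)|\psi|^2\lesssim\|\psi\|_+^2 .
\end{equation}
Fix a smooth radial $\chi$ with $1_{|x|\le1/2}\le\chi\le1_{|x|\le1}$, and let $\chi_\ell=\chi(\cdot/\ell)$. The functions $U_\ell=\Delta\frac{\chi_\ell-1}{4\pi|x|}=\ell^{-3}U_1(\cdot/\ell)$ are smooth, compactly supported, and have integral one. With $X=(x_1,\dots,x_n)$, define
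\[
(a(g)\psi)(X)=\int\bar g(x)\psi(x,X)dx,\qquad(c_\ell(g)\psi)(X)=\frac1N\sum_j\int\bar g(x)U_\ell(x-x_j)\psi(x,X)dx .
\]
All operators that lower $n$ are set to zero on the lowest summand.

\begin{lemma}\label{comm}
Let $g\in D(h)$, $M\ge1$ and $0<\ell<1$. There are operators $b(g)$ with $\|b(g)-a(g)\|\le C_M\ell^{1/2}$ such that, for large $N$ and all $\Phi,\psi\in D(\sH)$ with $\|\Phi\|_+,\|\psi\|_+\le1$,
\begin{gather}
|\la\Phi,c_\ell(g)\psi\ra|\le C,\label{cl}\\
\bigl|\la\Phi,b(g)\sH\psi\ra-\la\sH\Phi,b(g)\psi\ra-\la\Phi,(a(hg)+b_0c_\ell(g))\psi\ra\bigr|\le e_{N,\ell,M}.\label{ce}
\end{gather}
Here $C$ is independent of $\ell$, the error $e_{N,\ell,M}$ is bounded in $N$, and
\[
\lim_{M\to\infty}\limsup_{\ell\to0}\limsup_{N\to\infty}e_{N,\ell,M}=0 .
\]
\end{lemma}

\begin{proof}
We may take $\Phi$ and $\psi$ in the summands $n$ and $n+1$. Recall that $g\in L^\infty$. For $\rho_X=N^{-1}\sum_j|U_\ell|(\cdot-x_j)$ we have
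\[
\|\rho_X\|^2_{\dot H^{-1}}\lesssim N^{-2}\sum_{i,j}\min(\ell^{-1},|x_i-x_j|^{-1}).
\]
By Hardy's inequality the expectation of the right side in $\Phi$ is $O(1)$ for $N\ge1/\ell$. The left side of \eqref{cl} is at most $\|g\|_\infty\int|\Phi|\,\|\rho_X\|_{\dot H^{-1}}\|\nabla_x\psi(\cdot,X)\|_2\,dX$, so \eqref{cl} follows.

Let $V_M=\min(V,M)1_{|x|\le M}$ and $v^M=N^{3\beta-1}V_M(N^\beta\cdot)$. Let $\omega^0$ minimize $\int2|\nabla\omega|^2+v^M|1-\omega|^2$. Then
\[
0\le\omega^0\le1,\qquad\omega^0=(8\pi|x|)^{-1}*\bigl(v^M(1-\omega^0)\bigr),
\]
and the minimum equals $\int v^M(1-\omega^0)$. Moreover $N\int v^M(1-\omega^0)$ tends to the coupling constant $b_M$ of $V_M$. For $\beta<1$ this holds because $\|\omega^0\|_\infty\le C_MN^{\beta-1}$. For $\beta=1$ it holds by scaling. For $\beta>1$ it holds because the support of $v^M$ has capacity $O(N^{-\beta})$. In all cases $0\le b_0-b_M\le\|V-V_M\|_1$.

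Put $\omega=\chi_\ell\omega^0$ and $k(x)=|x|^{-2}1_{|x|\le\ell}$. The convolution formula gives
\[
N\omega\le C_M|x|\,k,\qquad N|\nabla\omega|\le C_Mk,\qquad N\bigl(2\Delta\omega+v^M(1-\omega)\bigr)\to b_MU_\ell\ \text{ uniformly}.
\]
A subscript $j$ on $\omega,k,v_N,v^M$ will mean evaluation at $x-x_j$. Define
\[
G=1-\sum_j\omega_j,\qquad(b(g)\psi)(X)=\int\bar g(x)G(x,X)\psi(x,X)dx .
\]
Then $\|b(g)-a(g)\|\le\|g\|_\infty N\|\omega\|_2\le C_M\ell^{1/2}$.

For fixed $N$ the functions $G$, $\nabla G$ and $\Delta G$ are bounded. Both $gG\Phi$ and $b(g)\psi$ lie in the form domains, and $\bar g\bar\Phi\psi\in W^{1,1}$. We write the first two terms of \eqref{ce} as forms and integrate by parts. Their difference equals
\begin{equation}\label{id}
\int\overline{hg}\,G\bar\Phi\psi-2\int\bigl(\bar\Phi\nabla\bar g\cdot\nabla_xG+\bar g\nabla_X\bar\Phi\cdot\nabla_XG\bigr)\psi+\int\Bigl(-\Delta_{x,X}G+G\sum_jv_{N,j}\Bigr)\bar g\bar\Phi\psi .
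\end{equation}
The trap now appears only in $hg$.

We estimate these terms by symmetry, Cauchy--Schwarz with the weight $k_1$, and Hardy's inequality. Since $N\omega\le C_M\ell k$, the first term is $\la\Phi,a(hg)\psi\ra+O_M(\ell)$. The second is at most
\[
C_M\Bigl(\int k_1|\nabla g|^2|\Phi|^2+\|g\|_\infty^2\int k_1|\nabla_1\Phi|^2\Bigr)^{1/2}.
\]
As $\int k=4\pi\ell$, the bracket is $O\bigl(\ell^{1/2}+\int_{|\nabla g|^2>\ell^{-1/2}}|\nabla g|^2\bigr)$, which tends to zero with $\ell$.

The potential in the third term of \eqref{id} is
\[
\sum_j\bigl(2\Delta\omega+v^M(1-\omega)\bigr)_j+\sum_j(v_N-v^M)_j(1-\omega_j)-\sum_{i\ne j}v_{N,i}\,\omega_j .
\]
The first sum contributes $b_M\la\Phi,c_\ell(g)\psi\ra+o(1)$, and \eqref{cl} lets us replace $b_M$ by $b_0$. By \eqref{en}, the second contributes $O(\|V-V_M\|_1^{1/2})$. Again by \eqref{en}, the square of the contribution of the third is at most a constant times
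\[
\mathcal T=\int Nv_N(x-x_1)\Bigl(\sum_{j\ge2}\omega_j\Bigr)^2|\Phi|^2\,dx\,dX .
\]

Let $D(X)=N^{-2}\sum_{i,j}\chi_{4\ell}(x_i-x_j)\le1$. A ball of radius $\ell$ contains at most $ND^{1/2}$ particles. Hence
\[
\Bigl(\sum_{j\ge2}\omega_j\Bigr)^2\le C_M\Bigl(\inf_{x_1}D\Bigr)^{1/2}\frac1N\sum_{j\ge2}|x-x_j|^{-2}.
\]
Hardy's inequality in $x_1$, at fixed $x-x_1$, gives $\mathcal T\le C_M\int D^{1/2}|\nabla_1\Phi|^2$. We test $\sH\Phi$ against $D\Phi$ and drop the potentials, which are nonnegative. Since $|\nabla D|\lesssim N^{-1/2}\ell^{-1}$ and $\|D\Phi\|^2\lesssim\ell^2+N^{-1}$, we get
\[
\int D|\nabla_1\Phi|^2\le\frac1n\bigl(\|D\Phi\|\|\sH\Phi\|+\|\nabla D\|_\infty\|\nabla\Phi\|\bigr)\lesssim\ell+N^{-1/2}+(N\ell)^{-1}.
\]
Thus $\mathcal T\le C_M\ell^{1/2}+o(1)$, which completes the proof.
\end{proof}

It follows that
\begin{equation}\label{cut}
\bigl\|[a(g),\vartheta(\sH/N)]\bigr\|\to0\qquad\text{for all }g\in L^2(\Omega),\ \vartheta\in C_0([0,\infty)).
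\end{equation}
Indeed, for $g\in D(h)$, \eqref{cl} and \eqref{ce} give $[b(g),(1+\sH/N)^{-1}]=O(1/N)$. Letting $\ell\to0$ proves \eqref{cut} for $\vartheta(s)=(1+s)^{-1}$. The general case follows from the Stone--Weierstrass theorem and the density of $D(h)$.

\subsection{Data with Bounded Spectrum}

We use two published results.

\emph{Weak quantum de Finetti theorem} (\cite{AN}, \cite[Theorem 2.2]{LNR}). Suppose that all marginals of a sequence of bosonic $N$-particle states converge weak*. Then the limits are $\int|u\ra\la u|^{\otimes k}d\mu$ for a unique phase invariant probability measure $\mu$ on the closed unit ball.

\emph{Superposition principle} (\cite[Theorem 7.1]{AT}). Let $(\mu_t)_{0\le t\le T}$ be a weakly continuous curve of probability measures on $\R^\infty$. Suppose that it solves the continuity equation, tested on smooth cylindrical functions, for a Borel vector field with components in $L^1(d\mu_tdt)$. Then the $\mu_t$ are the time marginals of a probability measure on the integral curves of that field.

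Assume for now that $\psi_N=1(\sH\le KN)\psi_N$. For $g_1,\dots,g_k\in D(h)$ put
\[
A=a(g_1)\cdots a(g_k),\qquad P(u)=\prod_i\la g_i,u\ra .
\]
Let $A_\ell$ be the sum of the $k$ products obtained by replacing one factor $a(g_i)$ by $a(hg_i)+b_0c_\ell(g_i)$. Define $A',P',A'_\ell$ from a second $k$-tuple. We claim that
\begin{equation}\label{hier}
\la A'\psi_N,A\psi_N\ra\Big|_s^t=-i\int_s^t\bigl(\la A'\psi_N,A_\ell\psi_N\ra-\la A'_\ell\psi_N,A\psi_N\ra\bigr)d\tau+\text{error}.
\end{equation}
The error tends to zero, uniformly on $[0,T]$, as $N\to\infty$ and then $\ell\to0$. The integrand is bounded by $C+o(1)$ as $N\to\infty$, with $C$ independent of $\ell$.

To see this, let $\vartheta=\vartheta(\sH/N)$, where $\vartheta$ is real, continuous, compactly supported, and equal to $1$ on $[0,K]$. Replace each $a(g_i)$ on the left by $\vartheta b(g_i)\vartheta$. By \eqref{cut} this costs $O_M(\ell^{1/2})+o(1)$. Differentiate in time and apply Leibniz's rule. By Lemma \ref{comm},
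\[
[\vartheta b(g)\vartheta,\sH]=\vartheta\bigl(a(hg)+b_0c_\ell(g)\bigr)\vartheta+O(e_{N,\ell,M}),
\]
and the main term is bounded uniformly in $\ell$. We can therefore change the remaining $b$'s back to $a$'s. At fixed $\ell$ we then commute the $\vartheta$'s away from $c_\ell$ and onto the two copies of $\psi_N$, where they act as the identity. As \eqref{hier} does not involve $M$, the claim follows.

The numbers $\la A'\psi_N,A\psi_N\ra$ are matrix elements of $\gamma_N^{(k)}$, and by \eqref{hier} they are asymptotically equicontinuous. Along a subsequence, all $\gamma_N^{(k)}(t)$ thus converge weak* for all $t$. Their de Finetti measures $\mu_t$ have moments that are continuous in $t$.

These measures live on the weakly compact set $\mathcal K=\{\|u\|_2\le1,\ q(u)\le K\}$. Indeed, let $B=\sum_{i\le p}|g_i\ra\la g_i|\le h$ and $K'>K$. By \eqref{cut}, $A\psi_N=1(\sH\le K'N)A\psi_N+o(1)$ for every product $A$ of the $a(g_i)$. Hence
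\[
\sum_i\|a(g_i)A\psi_N\|^2\le K'\|A\psi_N\|^2+o(1).
\]
By induction $\int\la u,Bu\ra^kd\mu_t\le K^k$ for all $k$, so $\la u,Bu\ra\le K$ almost surely. The form $q$ is the supremum of countably many such finite rank forms.

Now we pass to the limit in \eqref{hier}. By symmetry, a term containing $c_\ell(g)$ equals $\Tr(O\gamma_N^{(k+1)})+O(1/N)$, up to conjugation. Here $O$ is a tensor product of rank one operators with $(|g'\ra\la g|\otimes1)U_\ell(x-y)$. The map $y\mapsto gU_\ell(\cdot-y)$ belongs to $C_0(\R^3;L^2)$, so $O(1+h_y)^{-1/2}$ is compact. Since $\Tr h\gamma_N^{(1)}\le K$, the term converges. In the limit, $c_\ell(g)$ becomes the factor $\la g,(U_\ell*|u|^2)u\ra$. On $\mathcal K$ this tends boundedly to $\la g,|u|^2u\ra$ as $\ell\to0$. For $F=\overline{P'}P$ we obtain
\[
\int F\,d\mu_t-\int F\,d\mu_s=\int_s^t\int dF(u)\bigl[-i(hu+b_0|u|^2u)\bigr]\,d\mu_\tau\,d\tau .
\]
If $P$ and $P'$ have different degrees, both sides vanish by phase invariance.

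Choose an orthonormal basis of $L^2(\Omega)$ whose span is a core for $h$. Its real coordinates embed $\mathcal K$ in $\R^\infty$. By polynomial approximation the last identity holds for all smooth cylindrical $F$. Each component of the vector field is bounded on $\mathcal K$, so the superposition principle applies. Almost every curve lies in $\mathcal K$ at rational times, hence at all times, and is a finite energy solution. This proves Theorem \ref{limit} for data with bounded spectrum.

\subsection{General Data}

Take continuous $\vartheta_j\ge0$ supported in $[j-1,j+1]$ with $\sum_{j\ge0}\vartheta_j^2=1$ on $[0,\infty)$. Put $\psi_N^j=\vartheta_j(\sH/N)\psi_N$. Along a subsequence $\|\psi_N^j\|^2\to p_j$, and $\sum p_j=1$ by (c). Whenever $p_j>0$, the normalized $\psi_N^j$ produce a measure $\mathbb P_j$ as above. By \eqref{cut} and (c),
\[
\sum_{j\le J}\la A'\psi_N^j,A\psi_N^j\ra=\la A'\psi_N,A\psi_N\ra+O(J^{-1/2})+o(1).
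\]
So Theorem \ref{limit} holds with $\mathbb P=\sum p_j\mathbb P_j$.

\subsection{Rotation (Proof of Theorem \ref{rot})}\label{sec:rot}

In Sections \ref{sec:unique} and \ref{sec:limit}, read every gradient of a wave function as $\nabla-i\mathbf A$. The Hardy and Sobolev inequalities and \eqref{point} persist, by the diamagnetic inequality. Ordinary gradients of the gauge invariant products $|u|^2$ and $\bar g\bar\Phi\psi$ are given by Leibniz's rule with covariant gradients. So the integrations by parts are unchanged. The only new term is the Lorentz force in \eqref{virial}. It is at most $C|\varpi|\|X\|_\infty\|\Psi\|\|\nabla\Psi\|\lesssim\mu$, so \eqref{force} and \eqref{mor} still hold.

\section{A Smooth Trap that Destroys Condensation (Proof of Theorem \ref{counter})}

We build a chain of shrinking wells that runs to infinity, joined by thin wave guides. Two consecutive wells share one frequency, and the two corresponding modes form an unstable pendulum. When a pendulum falls, it pushes the next slower one to the same side. The falling times are summable, so a choice of side made at infinity reaches a fixed well in finite time.

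The idea of a cascade of instabilities with summable time scales goes back to Lorenz \cite{Lo}; see \cite{Pa} for nonuniqueness in a dyadic fluid model. A reduction of the NLS to a chain of resonant modes appears in \cite{CK2}.

\subsection{The Chain of Pendulums}

For $S=(X,Y,Z)$ let $\mathcal F(S,f)=\bigl(-2(Z+f)Y,\ 2(Z+f)X-Z,\ Y\bigr)$. The equation $S'=\mathcal F(S,0)$ has the homoclinic orbits
\[
S^\pm(\tau)=(\tanh^2\tau,\ \mp\sech\tau\tanh\tau,\ \pm\sech\tau).
\]
Given rates $r_n=r_0s^n$ and couplings $\eta,\eta'$, define the defect of a sequence of curves $S_n$ by
\[
\mathcal D_n(t)=\Bigl|S_n(t)-S_n(0)-r_n\int_0^t\mathcal F(S_n,\eta Z_{n+1}+\eta'Z_{n-1})\,dt'\Bigr| .
\]
Given $\gamma,\delta,\Theta$, we say that $S_n$ \emph{falls with sign $\pm$} if there is $t_n\in[0,\Theta/r_n]$ such that
\begin{equation}\label{fall}
|S_n(t)-S^\pm(r_n(t-t_n))|\le\delta e^{\gamma r_n(t-t_n)}\qquad\text{for }0\le t\le t_n .
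\end{equation}

\begin{lemma}\label{chain}
For $s>1$ there are $\gamma\in(0,1)$, $\delta\in(0,\frac14)$ and $\eta_0>0$ such that, whenever $0<\eta<\eta_0$ and $0\le\eta'\le2\eta$, there are $\Theta,K,\epsilon>0$ with the following property. Let $S_k$, $n-K-1\le k\le n+1$, be continuous on $[0,\Theta/r_{n-1}]$. Assume that $|S_k|\le2$, that $\mathcal D_k\le\epsilon$ for $n-K\le k\le n$, that $|S_n(0)|=1$, and that $S_k(0)=(1,0,0)$ for $k<n$. If $S_n$ falls, then $S_{n-1}$ falls with the same sign.
\end{lemma}

\begin{proof}See Appendix I.\end{proof}

\subsection{The Trap}

Fix
\[
\Lambda=\tfrac2{\sqrt3},\quad\theta=\Lambda^{-1/5000},\quad s=\theta\Lambda,\quad\lambda_n=\Lambda^n,\quad\sigma_n=s^n,\quad\eps_n=\frac{\sigma_n^{1/2}}{\lambda_n},\quad M_n=\frac{\theta^n}{\lambda_n^2}.
\]
The $n$-th pendulum will have mass $M_n$, energy of order $\theta^n$ and time scale $1/\sigma_n$. Let $D=(0,1)\times(-\frac12,\frac12)^2$. We call its faces $y_1=0$ and $y_1=1$ the left and right ends.

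\begin{lemma}\label{well}
There is a bounded $Q$ on $D$, constant near the ends and with $\inf Q>0$, such that the Dirichlet eigenvalues $\nu_1<\nu_2<\cdots$ of $-\Delta+Q$ are simple and the following hold.

(i) $\nu_2=\Lambda^2\nu_1$.

(ii) There is no nontrivial finite relation $\sum c_j\nu_j=0$ with $c_j\in\mathbb Q$ and $\sum c_j=0$.

(iii) Let $e_j$ be real normalized eigenfunctions, $J_{ij}=\int e_i^2e_j^2$ and $J=(J_{22}+\Lambda^3J_{11})/2$. Then $0<sJ_{12}/J<\eta_0$.
\end{lemma}

\begin{proof}See Appendix II.\end{proof}

We take $\eta=sJ_{12}/J$, $\eta'=\Lambda^2J_{12}/(\theta J)\le2\eta$ and $r_n=J\sigma_n/2$. Lemma \ref{chain} then fixes $\Theta,K,\epsilon$.

For $n\ge n_1$, with $n_1$ large, place \emph{wells} $D_n=z_n+\lambda_n^{-1}D$ along the positive $x_1$-axis, starting from $z_{n_1}=0$. The right end of $D_n$ is joined to the left end of $D_{n+1}$ by a straight \emph{guide} $T_n$. It has the cross section of $D_{n+1}$ and a length $L_n\in[\theta^{-n/2},2\theta^{-n/2}]$. Let $\Gamma_n$ be the union of $\partial D_n$ and the lateral boundary of $T_n$. Put
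\[
e_{n,j}(x)=\lambda_n^{3/2}e_j(\lambda_n(x-z_n)),\qquad f_n=e_{n,2},\qquad g_n=e_{n+1,1},
\]
all extended by zero. The modes $f_n$ and $g_n$ have the same frequency $\nu_2\lambda_n^2$.

We write $\partial$ for the derivative along the normal pointing into the well or guide on which a function is given. Choose a smooth $m\ge0$ on $\partial D$, supported in two small discs and nonzero on each. These \emph{windows} lie near the centers of the ends. We require $\partial e_1>0$ on the left window and $\partial e_2>0$ on the right one. By unique continuation this is possible after a choice of signs. Define $\mu=\lambda_n^{-1}\eps_nm(\lambda_n(\cdot-z_n))$ on $\partial D_n$, and $\mu=0$ on the rest of $\Gamma_n$.

Since $\nu_2>3\pi^2\Lambda^2$, we can fix $Q_*>0$ with $2\pi^2\Lambda^2<\nu_2-Q_*<5\pi^2\Lambda^2$. We also arrange that neither $\nu_1-Q_*$ nor $\Lambda^2\nu_2-Q_*$ is a Dirichlet eigenvalue of the square of side $1/\Lambda$. With constants $c_n'=O(\eps_n\lambda_n^2)$ and $c_n''=O(\sigma_n)$, define the positive measures
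\[
w_n=\bigl(\lambda_n^2Q(\lambda_n(x-z_n))+c_n'+c_n''\bigr)1_{D_n}dx+\lambda_n^2Q_*1_{T_n}dx+(\mu+\lambda_n^{-20})^{-1}dS|_{\Gamma_n}.
\]
Let $\rho_n\ge0$ be a standard mollifier of radius $\lambda_n^{-100}$. The trap is
\[
W=|x|^2+\sum_{n\ge n_1}\rho_n*w_n .
\]
The sum is locally finite. Its $n$-th term is $O(\lambda_n^{120})$ and, for large $n$, is supported where $|x|\sim\theta^{-n/2}$. So $W$ is smooth and has polynomial growth.

On any plane, the trace of $f(\cdot+y)-f$ has $L^2$ norm $O(|y|^{1/2}\|\nabla f\|_2)$. Hence
\begin{equation}\label{smooth}
\Bigl|\int\bar fg\,d(\rho_n*w_n-w_n)\Bigr|\lesssim\lambda_n^{-30}\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
Define the local energy
\[
[u]_n^2=\sum_{|k-n|\le3}\Bigl(\int_{D_k\cup T_k}|\nabla u|^2+\int|u|^2dw_k\Bigr).
\]
Then $\sum_n[u]_n^2\lesssim q(u)\sim\|u\|_\Sigma^2$. For $|k-n|\le3$,
\begin{equation}\label{local}
\lambda_n\|u\|_{L^2(D_k\cup T_k)}+\|u\|_{L^6(D_k\cup T_k)}+(\lambda_n/\eps_n)^{1/2}\|u\|_{L^2(\Gamma_k)}\lesssim[u]_n .
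\end{equation}
For such $k$ and each fixed $j$, Green's formula, \eqref{smooth} and \eqref{local} give
\begin{equation}\label{crude}
|q(e_{k,j},u)-\nu_j\lambda_k^2\la e_{k,j},u\ra|\lesssim_j\eps_n^{1/2}\lambda_n[u]_n+\lambda_n^{-20}\|u\|_\Sigma .
\end{equation}
To see the tunneling we need better test functions. From now on $o(\cdot)$ refers to $n\to\infty$.

\begin{lemma}\label{quasi}
Given $\delta_0>0$, one can choose $m,c_n',L_n,c_n''$ and real numbers $E_n$ so that the following holds for $n>n_1$. For $e\in\{f_n,g_n\}$ there are real functions $F_e\in\Sigma$ and $R_e$ such that
\begin{equation}\label{qm}
q(F_e,u)-E_n\la F_e,u\ra=\sigma_n\la R_e,u\ra+o(\sigma_n/\lambda_n)[u]_n+O(\lambda_n^{-20})\|u\|_\Sigma .
\end{equation}
The function $R_e$ is bounded in $L^2$ and supported in the well of $e$ and its two neighbors. The function $F_e$ is supported in the closure of these wells and the two guides between them, and
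\begin{equation}\label{tail}
|F_e-e|+\lambda_n^{-1}|\nabla(F_e-e)|\lesssim\eps_n\lambda_n^{3/2},\qquad\text{so that}\quad\|F_e-e\|_2\lesssim\theta^{n/4}.
\end{equation}
There is $\kappa_n$ with $|\kappa_n-J/4|\le\delta_0+o(1)$ such that $\la R_{f_n},g_n\ra$ and $\la R_{g_n},f_n\ra$ both equal $\kappa_n+o(1)$. Finally,
\begin{equation}\label{tune}
\la R_{f_n},f_n\ra-\la R_{g_n},g_n\ra+\tfrac12(J_{22}-\Lambda^3J_{11})+J_{12}(\Lambda^2/\theta-s)=0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The frequencies.} For $i=1,2$ put $\nu_i'=-\int_{\partial D}m(\partial e_i)^2$. Choose $c_n'$ recursively, starting from zero, so that
\[
E_n:=(\nu_2+\eps_n\nu_2')\lambda_n^2+c_n'=(\nu_1+\eps_{n+1}\nu_1')\lambda_{n+1}^2+c_{n+1}' .
\]
Since $\eps_n\lambda_n^2$ grows geometrically, $c_n'=O(\eps_n\lambda_n^2)$.

\emph{The guides.} In $T_n$ we shall solve $(-\Delta+\lambda_n^2Q_*-E)G=0$ for $E\in\{E_{n-1},E_n,E_{n+1}\}$. The boundary values are smooth and supported in the windows. Expand in the Dirichlet modes of the cross section. All longitudinal wave numbers have modulus $\gtrsim\lambda_n$, and boundedly many of them are real. For $E=E_n$ exactly one, $k_n$, is real.

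The condition $\sin(k_nL)\le-1+\delta_1$ holds for a fraction $\gtrsim\delta_1^{1/2}$ of the allowed lengths $L$. For each real wave number $k$, the condition $|\sin(kL)|<c$ holds for a fraction $O(c)$. So for $c=c(\delta_1)$ we can choose $L_n$ with $\sin(k_nL_n)\le-1+\delta_1$ and all $|\sin(kL_n)|\ge c$. In the variable $\lambda_nx$, the solutions and their derivatives are then bounded in terms of the data, uniformly in $n$.

\emph{The test function.} Rescale the well of $e$ to $D$, so that $e=e_i$. Write $\lambda,\eps$ for the parameters of this well, and $\eps m$ for the rescaled $\mu$ on all four windows of the two adjacent guides. By the Fredholm alternative there is $\zeta_1$ with
\[
(-\Delta+Q-\nu_i)\zeta_1=\nu_i'e\ \text{ in }D,\qquad\zeta_1=m\partial e\ \text{ on }\partial D .
\]
By elliptic regularity and reflection it is Lipschitz, and it is smooth near the windows. Set $\zeta_1=0$ in the neighboring wells. Let $G_1$ solve the guide equation at the rescaled energy $E_n$, with data $m\partial e$ on the near windows and $0$ on the far ones. Let $G_2$ solve it with data $m(\partial\zeta_1+\partial G_1)$ on all four windows. Let $\zeta_2$ be a smooth extension of these last data into the three wells, vanishing on the rest of their boundaries. Define
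\[
F=e+\eps\zeta_1+\eps^2\zeta_2\ \text{ in the wells},\qquad F=\eps G_1+\eps^2G_2\ \text{ in the guides},
\]
and $F=0$ elsewhere. This function is continuous and satisfies \eqref{tail}.

By \eqref{smooth} we may compute with $w_k$ in place of $\rho_k*w_k$. We may also drop $|x|^2$, which is $O(\theta^{-n})=o(\sigma_n)$ on the support of $F$. Integrate by parts in each piece. The equation is exact in the guides. In the wells the residual is $\eps^2R+O(\eps^3)$, with $R$ bounded in $L^2$. This defines $R_e$.

It remains to bound the surface term $\int(\alpha F-jF)u\,dS$. Here $\alpha=(\eps m+O(\lambda^{-19}))^{-1}$ is the rescaled surface density, and $jF$ is the sum of the two inward derivatives, which is bounded in $L^2(dS)$. By construction $F=\eps m\,(jF+O(\eps^2))$ on the surfaces. Therefore
\[
|\alpha F-jF|\lesssim\lambda^{-19}\alpha|jF|+\eps^21_{\rm windows}.
\]
Since $\alpha\lesssim\lambda^{19}$, the surface term is at most $C(\lambda^{-19/2}+\eps^{5/2})(\int\alpha|u|^2dS)^{1/2}$. The prefactor is $o(\eps^2)$. Scaling back gives \eqref{qm}.

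\emph{The coefficients.} In a neighboring well, Green's formula shows that the product of $R$ with an eigenfunction $e'$ of the same frequency is $-\int m\,\partial G_1\,\partial e'$. The evanescent modes contribute $o(1)$ to this integral. The propagating mode has the profile $\sin(k_n(L_n-y))/\sin(k_nL_n)$ at distance $y$ from the near window. So both off-diagonal coefficients equal $\kappa_n+o(1)$, where
\[
\kappa_n=-\frac{k_n}{\sigma_n\sin(k_nL_n)}\Bigl(\int\mu\,\partial f_n\,\chi_n\Bigr)\Bigl(\int\mu\,\partial g_n\,\chi_n\Bigr).
\]
The integrals are over the two ends of $T_n$, and $\chi_n>0$ is the normalized ground state of its cross section. By scaling, $-\kappa_n\sin(k_nL_n)$ has a positive limit, which is quadratic in $m$. We normalize $m$ at the outset so that this limit is $J/4$, and we take $\delta_1$ small.

Finally, $c_n''$ adds $(c_n''/\sigma_n)f_n$ to $R_{f_n}$, and $c_{n+1}''$ adds $(c_{n+1}''/\sigma_n)g_n$ to $R_{g_n}$. So \eqref{tune} determines these constants recursively, and $c_n''=O(\sum_{k\le n}\sigma_k)=O(\sigma_n)$.
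\end{proof}

\subsection{Reduction of the NLS to the Chain}

In this subsection we multiply solutions by $b_0^{1/2}$, so that the nonlinearity is $|u|^2u$ and the energy is $\mathcal E(u)=q(u)+\frac12\|u\|_4^4$. Consider the data
\begin{equation}\label{data}
\phi=\phi_*+\sum_{n\ge n_2}M_n^{1/2}(A_n^0f_n+B_n^0g_n),\qquad|A_n^0|^2+|B_n^0|^2=1 .
\end{equation}
The index $n_2>n_1$ and the function $\phi_*\in C_c^\infty(\{x_1<-1\})$ are fixed so that $\|\phi\|_2^2=b_0$. These data form a bounded subset of $\Sigma$. For a solution $u$ put
\begin{gather*}
A_n=M_n^{-1/2}\la f_n,u\ra,\qquad B_n=M_n^{-1/2}\la g_n,u\ra,\qquad I_n=|A_n|^2+|B_n|^2,\\
S_n=\bigl(2\re\bar A_nB_n,\ (-1)^n2\im\bar A_nB_n,\ (-1)^n(|A_n|^2-|B_n|^2)\bigr).
\end{gather*}
Note that $|S_n|=I_n$.

\begin{proposition}\label{red}
Let $u$ be a finite energy solution on $[0,T]$ with a datum \eqref{data}, and assume $\mathcal E(u(t))\le\mathcal E(\phi)$ for all $t$. For every $\Theta'>0$,
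\[
I_n=1+o(1),\qquad\mathcal D_n\le8\Theta'\delta_0/J+o(1)\qquad\text{on }[0,\Theta'/r_n],
\]
uniformly in $\phi$ and $u$.
\end{proposition}

\begin{proof}
In Steps 1 and 2 we assume that $[u]_n^2\lesssim\theta^n$ on $[0,t]$ and that $\tau=\sigma_nt$ is bounded. Steps 3 and 4 justify the first assumption.

\emph{Step 1: short times.} We claim that
\begin{equation}\label{short}
|I_n(t)-1|\lesssim\eps_n+\tau^{1/2}.
\end{equation}
For $\ell\ge2$, let $\chi(x_1)$ be a cutoff at scale $\ell/\lambda_n$ that equals $1$ on the well of $e$. By \eqref{tail},
\[
\|\chi F_e-e\|_2\lesssim\eps_n\ell^{1/2},\qquad\|2\nabla\chi\cdot\nabla F_e+F_e\Delta\chi\|_2\lesssim\sigma_n\eps_n^{-1}\ell^{-1/2}.
\]
Test the equation against $\chi F_e$ and apply \eqref{qm} to $\chi u$. By \eqref{local} the nonlinear term is $O([u]_n^3)=O(\sigma_nM_n^{1/2})$. So $M_n^{-1/2}|\la e,u\ra|$ changes by $O(\eps_n\ell^{1/2}+\tau+\tau\eps_n^{-1}\ell^{-1/2})$. The choice $\ell=2+\tau\eps_n^{-2}$ proves \eqref{short}.

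\emph{Step 2: averaging.} For $n-1\le k\le n+2$ put $C_{k,j}=M_n^{-1/2}\la e_{k,j},u\ra$. By \eqref{crude},
\[
|\partial_t(e^{i\nu_j\lambda_k^2t}C_{k,j})|\lesssim_j\eps_n^{1/2}\lambda_n^2 .
\]
Consider a fixed monomial in the $C_{k,j}$ and their conjugates. If its total frequency is a nonzero multiple of $\lambda_n^2$, integration by parts shows that its integral against $\sigma_ndt$ is $O(\eps_n^{1/2})$.

The quantities $M_n^{-1/2}\la F_e,u\ra$ differ from $A_n$ and $B_n$ by $o(1)$. By \eqref{qm}, \eqref{tail} and \eqref{local},
\[
(i\partial_t-E_n)\la F_e,u\ra=\sigma_n\la R_e,u\ra+\la e,|u|^2u\ra+o(\sigma_nM_n^{1/2}).
\]
We use this to differentiate their Hermitian products, in which $E_n$ cancels. The functions $\theta^{-k/2}\lambda_k^{-1/2}u(z_k+\cdot/\lambda_k)$ are bounded in $H^1(D)$, and their traces tend to zero. Their weak limits thus lie in a bounded subset of $H_0^1(D)$. By compactness we may replace them by finitely many terms of their eigenfunction expansions, with an arbitrarily small error in $L^3(D)$. After integration in time only the resonant monomials remain.

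By Lemma \ref{well}(ii), $\nu_a-\nu_b+\nu_c=\nu_i$ forces $\{a,c\}=\{b,i\}$. Also $\nu_j\ne\Lambda^2\nu_2$, since otherwise $\nu_j-\nu_2=\Lambda^2(\nu_2-\nu_1)$. So $f_n$ and $g_n$ are the only modes of frequency $\nu_2\lambda_n^2$ in the four wells. We conclude that $|A_n|^2$, $|B_n|^2$ and $\bar A_nB_n$ satisfy, up to $o(1)$, the integral equations that follow from
\begin{equation}\label{av}
i\sigma_n^{-1}\dot A_n=\Omega_AA_n+\kappa_nB_n,\qquad i\sigma_n^{-1}\dot B_n=\Omega_BB_n+\kappa_nA_n,
\end{equation}
where
\begin{align*}
\Omega_A&=\la R_{f_n},f_n\ra+2\sum_jJ_{2j}|C_{n,j}|^2-J_{22}|A_n|^2,\\
\Omega_B&=\la R_{g_n},g_n\ra+\Lambda^3\Bigl(2\sum_jJ_{1j}|C_{n+1,j}|^2-J_{11}|B_n|^2\Bigr).
\end{align*}
All coefficients are real. Hence
\begin{equation}\label{mass}
I_n(t)=1+o(1).
\end{equation}

\emph{Step 3: the energy.} Let $n'=\lfloor n/1000\rfloor$, and let $\pi$ be the orthogonal projection onto the span of the $f_k,g_k$ with $k\ge n'$. By \eqref{crude} and \eqref{local}, $\pi$ is bounded on $\Sigma$ and
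\[
q(w)=q(w-\pi w)+\nu_2\sum_{k\ge n'}\lambda_k^2\bigl(|\la f_k,w\ra|^2+|\la g_k,w\ra|^2\bigr)+O(\eps_{n'}^{1/2})q(w).
\]
Put $\phi_{\rm low}=\phi-\pi\phi$ and $\varrho=u-\phi_{\rm low}-\pi u$. Since $\partial_tu$ is bounded in $\Sigma^*$, we have $\|u(t)-\phi\|_2\lesssim t^{1/2}$. Hence $\|u\|_4^4$ changes by $O(t^{1/2})$, and the energy inequality gives $q(u(t))\le q(\phi)+Ct^{1/2}$. Green's formula, the trace inequality and the bound on $W$ give
\[
|q(\phi_{\rm low},u(t)-\phi)|\lesssim\lambda_{n'}^{130}t^{1/4}.
\]
For $t\le\Theta'/r_n\lesssim\lambda_n^{-2/3}$, all these errors are $O(\lambda_n^{-1/4000})=o(\theta^n)$. We compare $w=u(t)-\phi_{\rm low}$ with $w=\phi-\phi_{\rm low}$ and obtain
\begin{equation}\label{pin}
q(\varrho(t))\le\nu_2\sum_{k\ge n'}\theta^k\bigl(1-I_k(t)\bigr)+o(\theta^n).
\end{equation}

\emph{Step 4: continuity argument.} Let $\Xi(t)=\sum_{n'\le k\le n}\theta^{k-n}|1-I_k(t)|$, so that $\Xi(0)=0$. As long as $\Xi\le1$, \eqref{pin} gives, for large $n$,
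\begin{equation}\label{rem}
q(\varrho)+\nu_2\sum_{k>n}\theta^kI_k\le C\theta^n,
\end{equation}
with $C$ independent of $\Theta'$. Also $I_k\le2$ for $n'\le k\le n$. Hence $[u]_k^2\lesssim\theta^k$ for these $k$, and Steps 1 and 2 apply to them. Fix $p$. We use \eqref{short} for $k\le n-p$ and \eqref{mass} for the other $k$. Since $\theta s^{1/2}>1$ and $\theta^{-n}\eps_{n'}\to0$, we get $\Xi\le C_{\Theta'}(\theta s^{1/2})^{-p}+o(1)$. For large $p$ and $n$ this is less than $1/2$. So \eqref{av}, \eqref{mass} and \eqref{rem} hold on all of $[0,\Theta'/r_n]$.

\emph{Step 5: conclusion.} Apply \eqref{rem} with $n+p$ in place of $n$ and $s^p\Theta'$ in place of $\Theta'$. This gives $\sum_{j\ge3}|C_{k,j}|^2\le C\theta^p$ for large $n$. As $p$ is arbitrary, the modes $j\ge3$ drop out of \eqref{av}. We have $|C_{n,1}|^2=(\Lambda^2/\theta)|B_{n-1}|^2$ and $\Lambda^3|C_{n+1,2}|^2=s|A_{n+1}|^2$. By \eqref{mass} and \eqref{tune},
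\[
\Omega_A-\Omega_B=(-1)^nJ\,(Z_n+\eta Z_{n+1}+\eta'Z_{n-1})+o(1).
\]
The equations that follow from \eqref{av} are
\begin{gather*}
\sigma_n^{-1}\partial_t(\bar A_nB_n)=i(\Omega_A-\Omega_B)\bar A_nB_n-i\kappa_n(|A_n|^2-|B_n|^2),\\
\sigma_n^{-1}\partial_t(|A_n|^2-|B_n|^2)=4\kappa_n\im\bar A_nB_n .
\end{gather*}
For $\kappa_n=J/4$ they read $S_n'=r_n\mathcal F(S_n,\eta Z_{n+1}+\eta'Z_{n-1})$. The bound on $\kappa_n-J/4$ gives the stated defect.
\end{proof}

We now fix the trap by choosing $\delta_0$ with $8s\Theta\delta_0/J<\epsilon$. It does not depend on $V$, $\beta$ or $T$.

\subsection{Return to the $N$-Body Problem}

Suppose that Theorem \ref{counter} fails for some $V,\beta,T$. Then all data satisfying (a), (b), (c) have $\|\gamma_N^{(1)}(t)\|_{\rm op}\to1$ for every $t\le T$.

We return to the normalization $\|\phi\|_2=1$. Let $\phi_0$ be the datum \eqref{data} with $A_n^0=B_n^0=2^{-1/2}$, so that $S_n(0)=(1,0,0)$ for all $n\ge n_2$. Let $\phi_l^\pm$ differ from $\phi_0$ only in the $l$-th pair, where $S_l(0)=(0,0,\pm1)$. Then $\phi_l^\pm\to\phi_0$ in $\Sigma$ as $l\to\infty$.

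Fix $l$ and apply Theorem \ref{limit} to $\psi_N^\pm(0)=(\phi_l^\pm)^{\otimes N}$, along a common subsequence. The energy per particle tends to $\mathcal E(\phi_l^\pm)$, where now $\mathcal E=q+\frac{b_0}2\|\cdot\|_4^4$. Since $h$ has compact resolvent, the marginals converge in trace norm. By our supposition the limit of $\gamma_N^{(1)}(t)$ has rank one. So at each rational time $u(t)$ is almost surely determined up to a phase. By continuity there is a solution $u_l^\pm$ with datum $\phi_l^\pm$ such that
\[
\gamma_N^{(k)}(t)\to|u_l^\pm(t)\ra\la u_l^\pm(t)|^{\otimes k}\qquad\text{for all }k\text{ and }t\le T .
\]
Next,
\[
\frac1N\sum_{i<j}v_N(x_i-x_j)=\frac1{2(2\pi)^3}\int\widehat V(N^{-\beta}\xi)\Bigl|\frac1N\sum_je^{-i\xi\cdot x_j}\Bigr|^2d\xi-\frac12N^{3\beta-1}V(0).
\]
As $\widehat V\ge0$ and $\beta<1/3$, conservation of the $N$-body energy and Fatou's lemma give $\mathcal E(u_l^\pm(t))\le\mathcal E(\phi_l^\pm)$.

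Proposition \ref{red} now provides $n_0$, independent of $l$, such that $\Theta/r_{n_0}\le T$ and Lemma \ref{chain} applies for $n_0<n\le l$. The curve $S_l$ falls with sign $\pm$, with $t_l=0$. By downward induction, $S_{n_0}$ falls with sign $\pm$.

The $u_l^\pm$ are bounded in $\Sigma$ and equicontinuous in $L^2$. Along a subsequence of $l$ they converge in $C([0,T];L^2)$ to functions $u^\pm$ with $u^\pm(0)=\phi_0$. Property \eqref{fall} passes to the limit. At the earlier of the two falling times, call it $t$, the two values of $Z_{n_0}$ differ by at least $1-2\delta$. Since $Z_{n_0}$ is phase invariant, the unit vectors $u^+(t)$ and $u^-(t)$ are not proportional.

Finally, consider the normalized sum of $\psi_N^+$ and $\psi_N^-$. Its energy per particle is bounded uniformly in $l$ once $N$ is large. For fixed $l$ we have $\la\psi_N^+,\psi_N^-\ra\to0$. For a bounded one-particle operator $O$, factorization of the second marginal gives
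\[
N^{-1}\sum_jO_j\psi_N^-=\la u_l^-,Ou_l^-\ra\psi_N^-+o(1)\qquad(N\to\infty).
\]
So the cross terms vanish, and the first marginal of the sum tends to $\frac12\sum_\pm|u_l^\pm\ra\la u_l^\pm|$. Choose $N=N_l\to\infty$ fast enough, and use the datum $\phi_0^{\otimes N}$ for all other $N$. These data satisfy (a), (b), (c), while
\[
\gamma_{N_l}^{(1)}(t)\to\tfrac12|u^+(t)\ra\la u^+(t)|+\tfrac12|u^-(t)\ra\la u^-(t)| .
\]
This operator has norm less than one. The contradiction proves Theorem \ref{counter}.

\section{Conclusion}

In every trap, the limit points of the $N$-body dynamics are mixtures of finite energy solutions of the cubic NLS. Under the cone condition these solutions are unique, so condensation persists for all $\beta>0$, however fast the trap grows. In a general smooth confining trap it need not persist. We have not characterized the traps for which it does, since admissibility is only a sufficient condition. The growth exponent in Theorem \ref{counter} is large and has not been optimized, and our method gives no rate of convergence.

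\section{Appendix I: Proof of Lemma \ref{chain}}

By the symmetry $(Y,Z)\to(-Y,-Z)$ we may take the sign $+$. It suffices to treat the exact system, in which $\mathcal D_k=0$ for all integers $k\le n$ and $Z_{n+1}$ is measurable with $|Z_{n+1}|\le2$. For it we prove the conclusion with $\delta/2$ and $\Theta-1$ in place of $\delta$ and $\Theta$. Indeed, suppose there were counterexamples with $\epsilon\to0$ and $K\to\infty$. After rescaling time, a subsequence would converge to an exact solution, uniformly for each $k\le n$ and weak* for $Z_{n+1}$. The stronger conclusion for the limit gives a contradiction.

In the exact system $|S_k|=1$ for $k\le n$. Normalize $r_{n-1}=1$ and shift time so that $S_n$ falls at time $0$. The initial time is then $-t_n$. Put
\[
p_k=Z_k+Y_k,\qquad m_k=Z_k-Y_k,\qquad w_k=\max(|p_k|,|m_k|),\qquad f_k=\eta Z_{k+1}+\eta'Z_{k-1}.
\]
Then
\begin{equation}\label{pm}
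p_k'=r_k(p_k+N_k),\qquad m_k'=-r_k(m_k+N_k),\qquad N_k=2(X_k-1)Z_k+2X_kf_k .
\end{equation}
While $X_k>0$ we have $1-X_k\le w_k^2$, so $|N_k|\le2w_k^3+2|f_k|$. We drop the index when $k=n-1$.

Let $\gamma=s^{-1/2}<\gamma'<1$ and $\rho=\gamma s>1$. Let $c=\int_0^1e^{-t}\sech(st)dt$. Fix $a\in(0,\frac14)$ with $4a^2\le1-\gamma'$, and $\tau_1\ge1$ with $ce^{\tau_1}\ge12/(1-\gamma')$. We shall take $\delta$ small, and then $\eta\le\delta$ small. The constants below may depend on $\tau_1$, but not on $\delta,\eta,t_n$.

By \eqref{fall} and Gronwall's inequality on $[0,\tau_1]$,
\[
Z_n(t)=\sech(st)+O(\delta e^{\rho t})\qquad\text{on }[-t_n,\tau_1].
\]
Let $R=\sup_{k<n}w_k$. As long as $R\le1/2$, \eqref{pm} gives
\[
R(t)\le\int_{-t_n}^t\bigl((1+2R^2+6\eta)R+2\eta|Z_n|\bigr).
\]
Since $\rho>1$, it follows that $R\le C\eta e^{\rho t}$ on $[-t_n,\tau_1]$. Inserting this in \eqref{pm}, we find $|m(\tau_1)|\le7\eta$ and
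\[
p(\tau_1)=2\eta e^{\tau_1}\Bigl(\int_{-t_n}^{\tau_1}e^{-t}\sech(st)\,dt+O(\delta)\Bigr)\ge c\eta e^{\tau_1}\ge\frac{12\eta}{1-\gamma'} .
\]

After time $\tau_1$ we use only $|f|\le3\eta$. As long as $p\le a$, \eqref{pm} preserves the inequality $|m|\le p$ and gives $\gamma'p\le p'\le2p$. So $p$ first reaches $a$ at a time $t_*\le\tau_1+\log(1/\eta)/\gamma'$, and $t_*\to\infty$ as $\eta\to0$. Together with the bound on $R$, this gives
\begin{equation}\label{env}
w(t)\le Ce^{\gamma'(t-t_*)}\qquad\text{on }[-t_n,t_*].
\end{equation}

As $\eta\to0$, every limit of $S_{n-1}(t_*+\cdot)$ solves $S'=\mathcal F(S,0)$ and tends to $(1,0,0)$ at $-\infty$. Hence $X+Z^2=1$ and $Z''=Z-2Z^3$. Moreover its component $p$ first reaches $a$ at time $0$. So the limit is $S^+(\cdot-t_0)$, where $t_0>0$ depends only on $a$. Since $\gamma'>\gamma$, locally uniform convergence and \eqref{env} give \eqref{fall} for $S_{n-1}$, with constant $\delta/2$ and falling time $t_*+t_0$. This holds for all $\eta$ below some $\eta_0$ independent of $t_n$.

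Measured from the initial time, this falling time is at most $\Theta/s+\tau_1+\log(1/\eta)/\gamma'+t_0$. That is at most $\Theta-1$ if $\Theta$ is large.\qed

\section{Appendix II: Proof of Lemma \ref{well}}

Start with $Q_0=R\,1_{1/2<y_1<3/5}$. As $R\to\infty$ the cube splits into two boxes. The first three eigenvalues tend to $6\pi^2$, $\frac{33}4\pi^2$ and $9\pi^2$. The functions $e_1,e_2$ converge in $L^4$ to the ground states of the two boxes. So for large $R$ we have (iii) and $3\nu_2-4\nu_1>\pi^2/2$. Here $J_{12}>0$ because $e_1>0$. These inequalities survive small bounded perturbations.

Let $\mathcal B$ be a ball with closure in $D$. We show that for a dense set of $p\in C_0(\mathcal B)$ the eigenvalues of $-\Delta+Q_0+p$ are simple and linearly independent over $\mathbb Q$. For related genericity results see \cite{Al,MS}. For a small $p$ of this kind, $Q=Q_0+p+3\nu_2-4\nu_1$ has all the required properties.

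By Baire's theorem it suffices to treat finitely many eigenvalues and one relation. Suppose that a multiple eigenvalue is split to first order by no perturbation in $C_0(\mathcal B)$. Then two orthonormal real eigenfunctions satisfy $e^2=e'^2$ and $ee'=0$ on $\mathcal B$, which contradicts unique continuation. So simplicity of the first $P$ eigenvalues is an open and dense condition.

Suppose that $\sum_{j\le P}c_j\nu_j=0$ on a nonempty open set of $p$ where these eigenvalues are simple. This set contains a $p$ for which $Q_0+p$ equals a constant $Q_1$ on a small ball $\mathcal B'\subset\mathcal B$. Let $R_j$ be the reduced resolvent at $\nu_j$. The second variation of the relation gives
\[
\sum_jc_je_j(x)R_j(x,y)e_j(y)=0\qquad(x\ne y\text{ in }\mathcal B').
\]
Put $k_j^2=\nu_j-Q_1$ and $\rho=|x-y|$. In $\mathcal B'$ the function $R_j(x,\cdot)-\cos(k_j\rho)/(4\pi\rho)$ is real analytic. The mean of $e_j$ over the sphere of radius $\rho$ about $x$ is $e_j(x)\sin(k_j\rho)/(k_j\rho)$. Spherical means of analytic functions are even in $\rho$. So the odd part of the averaged identity is
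\[
\sum_jc_je_j(x)^2\,\frac{\sin(2k_j\rho)}{8\pi k_j\rho^2}=0,
\]
with the obvious meaning if $k_j=0$. Hence $\sum_jc_je_j(x)^2k_j^{2l}=0$ for all $l\ge0$. The $k_j^2$ are distinct, so $c_je_j^2=0$ on $\mathcal B'$ for each $j$. By unique continuation every $c_j$ is zero.\qed

\begin{thebibliography}{99}
\bibitem{Al} J. H. Albert, Genericity of simple eigenvalues for elliptic PDE's, Proc. Amer. Math. Soc. 48 (1975).
\bibitem{AT} L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, Anal. PDE 7 (2014).
\bibitem{ALR} Z. Ammari, Q. Liard, C. Rouffort, On well-posedness and uniqueness for general hierarchy equations of Gross--Pitaevskii and Hartree type, arXiv:1802.09041.
\bibitem{AN} Z. Ammari, F. Nier, Mean field limit for bosons and infinite dimensional phase-space analysis, Ann. Henri Poincar\'e 9 (2008).
\bibitem{BOS} N. Benedikter, G. de Oliveira, B. Schlein, Quantitative derivation of the Gross--Pitaevskii equation, arXiv:1208.0373.
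\bibitem{BK} C. Brennecke, W. Kroschinsky, Derivation of the Gross--Pitaevskii dynamics through renormalized excitation number operators, arXiv:2407.10650.
\bibitem{BS} C. Brennecke, B. Schlein, Gross--Pitaevskii dynamics for Bose--Einstein condensates, arXiv:1702.05625.
\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, Amer. J. Math. 126 (2004).
\bibitem{CHPS} T. Chen, C. Hainzl, N. Pavlovi\'c, R. Seiringer, Unconditional uniqueness for the cubic Gross--Pitaevskii hierarchy via quantum de Finetti, Comm. Pure Appl. Math. 68 (2015).
\bibitem{CP} T. Chen, N. Pavlovi\'c, Derivation of the cubic NLS and Gross--Pitaevskii hierarchy from manybody dynamics in $d=3$ based on spacetime norms, Ann. Henri Poincar\'e 15 (2014).
\bibitem{C} X. Chen, On the rigorous derivation of the 3D cubic nonlinear Schr\"odinger equation with a quadratic trap, Arch. Ration. Mech. Anal. 210 (2013).
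\bibitem{CH} X. Chen, J. Holmer, Correlation structures, many-body scattering processes, and the derivation of the Gross--Pitaevskii hierarchy, Int. Math. Res. Not. (2016).
\bibitem{CM} D. Cioranescu, F. Murat, A strange term coming from nowhere, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
\bibitem{CK1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004).
\bibitem{CK2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, Invent. Math. 181 (2010).
\bibitem{ESY1} L. Erd\H os, B. Schlein, H.-T. Yau, Derivation of the cubic non-linear Schr\"odinger equation from quantum dynamics of many-body systems, Invent. Math. 167 (2007).
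\bibitem{ESY2} L. Erd\H os, B. Schlein, H.-T. Yau, Rigorous derivation of the Gross--Pitaevskii equation with a large interaction potential, J. Amer. Math. Soc. 22 (2009).
\bibitem{I} O. Ivanovici, Dispersive estimates for the Schr\"odinger equation in a strictly convex domain and applications, arXiv:2009.13810.
\bibitem{KM} S. Klainerman, M. Machedon, On the uniqueness of solutions to the Gross--Pitaevskii hierarchy, Comm. Math. Phys. 279 (2008).
\bibitem{LNR} M. Lewin, P. T. Nam, N. Rougerie, Derivation of Hartree's theory for generic mean-field Bose systems, Adv. Math. 254 (2014).
\bibitem{LS} E. H. Lieb, R. Seiringer, Proof of Bose--Einstein condensation for dilute trapped gases, Phys. Rev. Lett. 88 (2002).
\bibitem{Lo} E. N. Lorenz, The predictability of a flow which possesses many scales of motion, Tellus 21 (1969).
\bibitem{MS} P. Mason, M. Sigalotti, Generic controllability properties for the bilinear Schr\"odinger equation, Comm. Partial Differential Equations 35 (2010).
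\bibitem{O} A. Olgiati, Remarks on the derivation of Gross--Pitaevskii equation with magnetic Laplacian, arXiv:1709.04841.
\bibitem{Pa} S. Palasek, Non-uniqueness in the Leray--Hopf class for a dyadic Navier--Stokes model, preprint, 2024.
\bibitem{Pi} P. Pickl, Derivation of the time dependent Gross--Pitaevskii equation with external fields, arXiv:1001.4894.
\bibitem{Pl} F. Planchon, On the cubic NLS on 3D compact domains, arXiv:1210.4362.
\bibitem{PV} F. Planchon, L. Vega, Bilinear virial identities and applications, arXiv:0712.4076.
\bibitem{Si} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, J. Funct. Anal. 28 (1978).
\bibitem{YZ} K. Yajima, G. Zhang, Local smoothing property and Strichartz inequality for Schr\"odinger equations with potentials superquadratic at infinity, J. Differential Equations 202 (2004).
\end{thebibliography}
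\end{document}
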